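\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathcal P}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\M{\mathfrak M}
\def\od{\overline{d}}
\def\1{{\bf 1}}
\def\re{\operatorname{Re}}
\def\pmod#1{\ ({\rm mod}\ #1)}

\begin{document}

\title[Difference sets of primes without transference]{Difference sets of primes without transference: a short proof of the Li--Pan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11B30, 11N35, 11P55}

\begin{abstract}
Let $\psi\in\Q[x]$ vanish at $0$. Li and Pan proved that every dense
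set of integers, and every relatively dense set of primes, contains two
elements whose difference is $\psi(p-1)$ for some prime $p$. We derive
both statements from one cosine polynomial. The passage from the
integers to the primes needs only a Ramanujan sum, the Cauchy--Schwarz
inequality and Mertens' estimate. No density increment, restriction
estimate or transference principle is used, and all the exponential sum
estimates are proved in full from the Siegel--Walfisz theorem.
\end{abstract}
\maketitle

\section{Introduction}

The upper density of a set $A$ of positive integers is
$$
\od(A)=\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{N}.
$$
Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{SarkozyI} showed
that $A-A$ contains a non-zero square whenever $\od(A)>0$, and
S\'ark\"ozy \cite{SarkozyIII} showed that it also contains a shifted
prime $p-1$. For a positive integer $W$, write
$$
\Lambda_{1,W}=\{z\in\Z^+:\,Wz+1\text{ is prime}\}.
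$$
Li and Pan \cite{LiPan} combined the two results as follows.

\begin{Thm}
\label{integers}
Let $\psi\in\Z[x]$ with $\psi(0)=0$, and let $W\geq1$. If $\od(A)>0$,
then $x-y=\psi(z)$ has a solution with $x,y\in A$ and
$z\in\Lambda_{1,W}$.
\end{Thm}

This theorem can also be obtained from the theory of van der Corput
sets, due to Kamae and Mend\`es France \cite{KMF}; see Bergelson and
Lesigne \cite{BergelsonLesigne}. The harder result of \cite{LiPan}
concerns subsets $P$ of the set $\P$ of primes. Put
$$
\od_\P(P)=\limsup_{N\to\infty}\frac{|P\cap[1,N]|}{|\P\cap[1,N]|}.
$$

\begin{Thm}
\label{primes}
Let $\psi\in\Z[x]$ with $\psi(0)=0$, and let $W\geq1$. If
$P\subseteq\P$ and $\od_\P(P)>0$, then $x-y=\psi(z)$ has a solution with
$x,y\in P$ and $z\in\Lambda_{1,W}$.
\end{Thm}

In both theorems we shall find solutions with $x\neq y$, unless
$\psi=0$.

\begin{Cor}
Let $\psi\in\Q[x]$ with $\psi(0)=0$. If $\od(A)>0$, or if
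$A\subseteq\P$ and $\od_\P(A)>0$, then $\psi(p-1)\in A-A$ for some prime
$p$.
\end{Cor}
\begin{proof}
Take a common denominator $W$ of the coefficients of $\psi$, and apply
the theorems to $\psi(Wx)$.
\end{proof}

Theorem \ref{primes} is not a formal consequence of Theorem
\ref{integers}. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} constructed
a set of positive integers which meets $A-A$ for every dense $A$, but
misses $P-P$ for some $P$ of relative density $1$.

We know of three earlier approaches to Theorem \ref{primes}. Li and Pan
first prove a uniform counting version of Theorem \ref{integers} by an
induction on the density. They then apply Green's transference principle
\cite{Green05}, which involves the $W$-trick, smoothing by a Bohr set,
and restriction estimates both for the primes and for the values of
$\psi$. Rice \cite{Rice}, following L\^e \cite{Le}, extended this
approach to a larger class of polynomials. For the differences
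$(p-1)^k$, Wang \cite{Wang} ran a density increment inside the primes,
again with two restriction estimates. Finally, one may show that an
arbitrary subset of $[1,N]$ with no non-zero difference $\psi(p-1)$ has
$o(N/\log N)$ elements. This much stronger statement was proved for
$p-1$ by Ruzsa and Sanders \cite{RuzsaSanders}, and with a power saving
by Green \cite{Green22}. In higher degree it was proved by Doyle and
Rice \cite{DoyleRice}, who combine a density increment with an analysis
of exceptional zeros and an additive energy bound for rationals. A
recent preprint \cite{OpenAI} announces a power saving in higher degree,
based on a zero-free half-plane for Dirichlet $L$-functions.

The proof given here keeps the classical major and minor arc estimates
and discards the other ingredients. We write down a cosine polynomial
$T$, with frequencies in $\psi(\Lambda_{1,W})$, which is large near $0$
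and never very negative. This proves Theorem \ref{integers}. That part
is a finite form of the argument of Kamae and Mend\`es France, and
similar polynomials were built by Slijep\v cevi\'c \cite{Slijepcevic} by
averaging over moduli. For a set of primes the same argument appears to
lose a factor $\log N$ in Parseval's identity. The new point is that
this loss does not occur. Away from the rationals whose denominators
have no prime factor above $Y$, the polynomial $T$ is as small as a
negative power of $Y$, up to a negligible error. Near those rationals,
Parseval's identity loses only $\log Y$. The latter fact (Lemma
\ref{mass}) is a variant of the large sieve inequality for sifted
sequences of Ramar\'e and Ruzsa \cite{RamareRuzsa}, and we prove it in a
few lines with a device of Montgomery \cite{Montgomery}.

We construct $T$ in Section 2, and deduce the two theorems in Sections 3
and 4. Two classical exponential sum bounds are proved in the appendix.
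We quote only Mertens' estimate
$\prod_{p\leq Y}(1-1/p)^{-1}\ll\log Y$ for $Y\geq2$, and the
Siegel--Walfisz theorem \cite[Chapter 22]{Davenport}: for every $D>0$,
\begin{equation}
\label{SW}
\sum_{\substack{p\leq t\\ p\equiv b\pmod{n}}}\log p
=\frac{t}{\phi(n)}+O_D\big(X(\log X)^{-D}\big)
\end{equation}
uniformly for $X\geq 3$, $0\leq t\leq X$, $n\leq(\log X)^D$ and
$(b,n)=1$. The letter $p$ always denotes a prime. Implied constants
without a subscript depend at most on the degree of $\psi$.

\section{Lemmas on Exponential Sums}

Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance
from $x$ to $\Z$. The theorems are trivial for $\psi=0$, and exchanging
$x$ and $y$ changes the sign of $\psi$. So from now on
$$
\psi(x)=a_1x^k+\cdots+a_kx\in\Z[x],\qquad a_1>0,\qquad
\gcd(\psi)=(a_1,\ldots,a_k).
$$
By the \emph{denominator} of a rational polynomial we mean the least
common denominator of its coefficients. The first two lemmas are weak
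forms of estimates of Hua and of Vinogradov. Their proofs are in the
appendix.

\begin{Lem}
\label{hua}
There is $\kappa=\kappa(k)\in(0,1]$ such that, if $g\in\Q[x]$ has degree
at most $k$ and denominator $n$, and $g(0)=0$, then
$$
\frac1n\sum_{x=1}^ne(g(x))\ll n^{-\kappa}.
$$
\end{Lem}

\begin{Lem}
\label{vinogradov}
Let $g(x)=\theta x^k+\cdots$ be a real polynomial of degree at most $k$,
and let $X$ be large in terms of $k$. If
$$
\bigg|\sum_{p\leq X}e(g(p))\log p\bigg|\geq X(\log X)^{-4},
$$
then $\|q\theta\|\leq(\log X)^{O(1)}X^{-k}$ for some positive integer
$q\leq(\log X)^{O(1)}$.
\end{Lem}

Let $N$ be large in terms of $\psi$ and $W$, and put
$$
L=\log N,\qquad M=(N/a_1)^{1/k},\qquad Q=L^B,
$$
where $B$ is large in terms of $k$. For $1\leq a\leq q\leq Q$ with
$(a,q)=1$, let
$$
\M_{a,q}=\{\alpha\in\T:\,\|\alpha-a/q\|\leq Q/N\}.
$$
Let $\M$ be the union of these arcs, and let $\M(Y)$ be the union of
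those for which $q$ has no prime factor greater than $Y$.

For a positive integer $m\leq L$, define
$$
\lambda_m(z)=\begin{cases}
\frac{\phi(Wm)}{W}\log(Wz+1)&\text{if }z\in\Lambda_{1,W}\text{ and }m\mid z,\\
0&\text{otherwise},
\end{cases}
$$
and
$$
S_m(\alpha)=\sum_{z\leq M}\omega(z)\lambda_m(z)e(\alpha\psi(z)),\qquad
\omega(t)=\frac{2kt^{k-1}}{M^k}\Big(1-\frac{t^k}{M^k}\Big).
$$
On $[0,M]$ we have $0\leq\omega\ll M^{-1}$ and $\omega'\ll M^{-2}$, and
$\omega(M)=0$. The substitution $u=(t/M)^k$ gives
$$
I(\beta):=\int_0^M\omega(t)e(\beta a_1t^k)\,dt=2\int_0^1(1-u)e(\beta Nu)\,du.
$$
Thus the weight $\omega$ produces Fej\'er's kernel:
\begin{equation}
\label{fejer}
|I(\beta)|\leq1,\qquad
\re I(\beta)=\Big(\frac{\sin\pi N\beta}{\pi N\beta}\Big)^2\geq0.
\end{equation}

\begin{Lem}
\label{minor}
If $\alpha\notin\M$, then $|S_m(\alpha)|\leq L^{-2}$.
\end{Lem}
\begin{proof}
Suppose that $|S_m(\alpha)|>L^{-2}$. By partial summation there is
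$t\leq M$ with
$|\sum_{z\leq t}\lambda_m(z)e(\alpha\psi(z))|\gg ML^{-2}$. Put $p=Wz+1$
and $X=Wt+1$, and detect the condition $p\equiv1\pmod{Wm}$ by averaging
$e(b(p-1)/Wm)$ over $b$ modulo $Wm$. Since $\phi(Wm)/W\leq L$, for some
integer $b$ we have
$$
\bigg|\sum_{p\leq X}e(g(p))\log p\bigg|\gg ML^{-3},\qquad
g(x)=\alpha\psi\Big(\frac{x-1}{W}\Big)+\frac{bx}{Wm}.
$$
In particular $ML^{-4}\ll X\leq WM+1$. Hence $\log X\asymp L$, and Lemma
\ref{vinogradov} applies. The coefficient $\theta$ of $x^k$ in $g$
satisfies $W^km\theta\equiv a_1m\alpha\pmod{1}$, also when $k=1$. With
$q$ from that lemma, we obtain
$$
qa_1m\leq L^{O(1)},\qquad
\|qa_1m\alpha\|\leq W^km\|q\theta\|\leq L^{O(1)}/N.
$$
As $B$ is large, this means that $\alpha\in\M$.
\end{proof}

Call a residue $r$ modulo $q$ \emph{admissible} if $(Wmr+1,q)=1$. Let
$G_m(a,q)$ be the average of $e(a\psi(mr)/q)$ over the admissible
residues.

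\begin{Lem}
\label{major}
If $q\leq Q$ and $|\beta|\leq Q/N$, then
$$
S_m(a/q+\beta)=G_m(a,q)I(\beta)+O(L^{-2}).
$$
\end{Lem}
\begin{proof}
The condition $z\equiv mr\pmod{mq}$ says that
$Wz+1\equiv Wmr+1\pmod{Wmq}$. The admissible $r$ correspond to the
reduced classes modulo $Wmq$ which are $1$ modulo $Wm$, so there are
$\phi(Wmq)/\phi(Wm)$ of them. The other $r$ give only primes dividing
$q$. Therefore \eqref{SW}, with $X=WM+1$ and $D$ large, yields
$$
\sum_{z\leq t}\lambda_m(z)e(a\psi(z)/q)=G_m(a,q)\,t+O(MQ^{-1}L^{-2})
\qquad(0\leq t\leq M).
$$
For $z\leq M$ we have $\beta\psi(z)=\beta a_1z^k+O_\psi(Q/M)$. So
replacing $e(\beta\psi(z))$ by $e(\beta a_1z^k)$ changes $S_m$ by
$O_\psi(L^2Q/M)$, which is negligible. The function
$\omega(t)e(\beta a_1t^k)$ vanishes at $M$ and has derivative
$O(Q/M^2)$ on $[0,M]$. The lemma follows by partial summation.
\end{proof}

Now let $w$ be an integer with
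\begin{equation}
\label{wcondition}
w\geq\max\{2,\gcd(\psi)\},\qquad(w!)^w\leq L.
\end{equation}
Our cosine polynomial is
$$
T(\alpha)=\frac1w\sum_{j=1}^w\re S_{m_j}(\alpha),\qquad m_j=(w!)^j.
$$
Write $T^-=\max\{-T,0\}$ for its negative part.

\begin{Lem}
\label{cosine}
The polynomial $T$ has the following properties.
\begin{enumerate}
\item[(i)] $T(\alpha)\geq1/2$ if $\|\alpha\|\leq1/(6N)$.
\item[(ii)] $T(\alpha)\ll Y^{-\kappa}+L^{-2}$ if $Y\geq w$ and
$\alpha\notin\M(Y)$.
\item[(iii)] $T^-(\alpha)\ll w^{-\kappa}$ for every $\alpha\in\T$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Apply Lemma \ref{major} with $q=1$. Here $G_m(1,1)=1$, and
$\re I(\beta)\geq9/\pi^2$ for $|\beta|\leq1/(6N)$.

(ii) By Lemmas \ref{minor} and \ref{major}, it is enough to show that
$G_m(a,q)\ll p^{-\kappa}$ when $m=m_j$, $(a,q)=1$ and $q$ has a prime
factor $p>w$. Write $q=p^\nu s$ with $p\nmid s$, and
$a/q=a'/p^\nu+a''/s$. By the Chinese remainder theorem,
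$$
|G_m(a,q)|=|G_m(a',p^\nu)G_m(a'',s)|\leq|G_m(a',p^\nu)|.
$$
At most a proportion $1/p$ of the residues modulo $p^\nu$ are not
admissible, so including them changes the last average by $O(1/p)$.
Since $p\nmid a'm\gcd(\psi)$, the polynomial $a'\psi(mx)/p^\nu$ has
denominator $p^\nu$. Now use Lemma \ref{hua}.

(iii) As $w\leq L$, part (ii) allows us to assume that
$\alpha=a/q+\beta\in\M_{a,q}$, where $q$ has no prime factor above $w$.
Every prime factor of $q$ then divides $m_j$, so all residues are
admissible. Let $n_j$ be the denominator of $a\psi(m_jx)/q$, and
consider the main term $G_{m_j}(a,q)I(\beta)$ in Lemma \ref{major}.

If $n_j=1$, the main term is $I(\beta)$, whose real part is non-negative
by \eqref{fejer}. If $n_j>w$, it is $O(w^{-\kappa})$ by Lemma \ref{hua}.
Since $\psi(0)=0$, passing from $j$ to $j+1$ multiplies each coefficient
of $a\psi(m_jx)/q$ by a multiple of $w!$. Hence $n_j\leq w$ forces
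$n_i=1$ for all $i>j$. So at most one index has $1<n_j\leq w$, and it
contributes $O(1/w)$ to $T(\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{integers}}

For a finite set $A$, let $\cN(A)$ be the number of solutions of
$x-y=\psi(z)$ with $x,y\in A$ and $z\in\Lambda_{1,W}$. At most $k|A|$ of
them have $x=y$. Theorem \ref{integers} therefore follows from a
counting statement.

\begin{Thm}
\label{countintegers}
For $0<\delta\leq1$ there is $c=c(k,\delta,\gcd(\psi))>0$ with the
following property. If $N$ is large in terms of $\delta$, $\psi$ and
$W$, and $A\subseteq\{1,\ldots,N\}$ has at least $\delta N$ elements,
then
\begin{equation}
\label{count}
\cN(A)\geq c\,\frac{W}{\phi(W)}\cdot\frac{(N/a_1)^{1/k}}{\log N}\cdot\frac{|A|^2}{N}.
\end{equation}
\end{Thm}

\begin{Rem}
Since $\gcd(\psi)$ divides the lowest non-zero coefficient of $\psi$,
this includes the uniform counting theorem of \cite[Section 3]{LiPan}.
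We shall have no need of the uniformity.
\end{Rem}

For any non-empty $A\subseteq\{1,\ldots,N\}$, define a measure $\sigma$
on $\T$ by
$$
d\sigma=\frac{N}{|A|^2}|f(\alpha)|^2d\alpha,\qquad
f(\alpha)=\sum_{x\in A}e(\alpha x).
$$
Parseval's identity gives $\sigma(\T)=N/|A|$.

\begin{Lem}
\label{criterion}
If $\int_\T T^-d\sigma\leq1/48$, then \eqref{count} holds with
$c\gg(w!)^{-w}$.
\end{Lem}
\begin{proof}
On the arc $\|\alpha\|\leq1/(6N)$ we have $\re f(\alpha)\geq|A|/2$, so
this arc has $\sigma$-measure at least $1/12$. By Lemma
\ref{cosine}(i) and orthogonality,
$$
\frac1{24}-\frac1{48}\leq\int_\T T\,d\sigma
=\frac{N}{|A|^2}\cdot\frac1w\sum_{j=1}^w
\sum_{\substack{x,y\in A,\ z\leq M\\ x-y=\psi(z)}}\omega(z)\lambda_{m_j}(z).
$$
The inner sum has at most $\cN(A)$ non-zero terms. Since
$\phi(Wm)\leq m\phi(W)$, each of them is
$O\big((w!)^w\phi(W)L/(WM)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countintegers}]
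Let $C_0$ be large in terms of $k$, and choose
\begin{equation}
\label{wchoice}
w=\max\big\{\gcd(\psi),\lceil C_0\delta^{-2/\kappa}\rceil\big\}.
\end{equation}
Then \eqref{wcondition} holds for large $N$. By Lemma
\ref{cosine}(iii),
$$
\int_\T T^-d\sigma\ll w^{-\kappa}\sigma(\T)\leq w^{-\kappa}\delta^{-1}\leq C_0^{-\kappa},
$$
so Lemma \ref{criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{primes}}

For a dense set of primes, $\sigma(\T)$ has order $\log N$. The next
lemma shows that little of this mass lies on $\M(Y)$.

\begin{Lem}
\label{mass}
If $A$ is a non-empty set of primes in $(N^{1/4},N]$, then for every
$Y\geq2$,
$$
\sigma(\M(Y))\ll\frac{\log Y}{\log N}\,\sigma(\T).
$$
\end{Lem}
\begin{proof}
Let $\cS$ be the set of squarefree $r\leq N^{1/4}$ with no prime factor
$p\leq Y$. Below, $b$ runs over the reduced residues modulo $r\in\cS$.
Every $x\in A$ is coprime to $r$, so the Ramanujan sum $\sum_be(bx/r)$
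equals $\mu(r)=\pm1$. Hence $\sum_bf(\alpha+b/r)=\pm f(\alpha)$, and the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{uncertainty}
\frac{|f(\alpha)|^2}{\phi(r)}\leq\sum_b|f(\alpha+b/r)|^2.
\end{equation}

The translates $\M(Y)+b/r$, for all $r\in\cS$ and all $b$, are pairwise
disjoint. Indeed, let $a/q+b/r$ and $a'/q'+b'/r'$ be centres of arcs in
two different translates. They are distinct modulo $1$, because $qq'$ is
coprime to $rr'$. So their distance is at least
$1/(qq'rr')\geq Q^{-2}N^{-1/2}>2Q/N$. Integrating \eqref{uncertainty}
over $\M(Y)$ and summing over $r$, we therefore get
$$
\sigma(\M(Y))\sum_{r\in\cS}\frac1{\phi(r)}\leq\sigma(\T).
$$
For squarefree $r$, the number $1/\phi(r)$ is the sum of $1/n$ over all
$n$ having the same prime factors as $r$. Thus
$$
\prod_{p\leq Y}\Big(1-\frac1p\Big)^{-1}\sum_{r\in\cS}\frac1{\phi(r)}
\geq\sum_{n\leq N^{1/4}}\frac1n\geq\frac{\log N}{4},
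$$
and Mertens' estimate completes the proof.
\end{proof}

Now suppose that $\od_\P(P)>0$. By the prime number theorem, there are
$\delta\in(0,1]$ and arbitrarily large $N$ for which
$A=P\cap(N^{1/4},N]$ has at least $\delta N/L$ elements. Then
$$
\sigma(\T)\leq\delta^{-1}L,\qquad\sigma(\M(Y))\ll\delta^{-1}\log Y\quad(Y\geq2).
$$
Choose $w$ by \eqref{wchoice}, and put $Y_i=2^iw$. We claim that
$$
T^-(\alpha)\ll L^{-2}+\sum_{i\geq0}Y_i^{-\kappa}\1_{\M(Y_i)}(\alpha).
$$
For $\alpha\notin\M$ this is Lemma \ref{minor}. For $\alpha\in\M$, take
the least $i$ with $\alpha\in\M(Y_i)$. Apply Lemma \ref{cosine}(iii) if
$i=0$, and Lemma \ref{cosine}(ii) with $Y=Y_i/2$ otherwise. This proves
the claim. Integrating it, and using $w\leq L$, we find
$$
\int_\T T^-d\sigma
\ll\delta^{-1}\Big(L^{-1}+\sum_{i\geq0}Y_i^{-\kappa}\log Y_i\Big)
\ll\delta^{-1}w^{-\kappa/2}\leq C_0^{-\kappa/2}.
$$
So Lemma \ref{criterion} applies again, and \eqref{count} holds for $A$.
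In particular $\cN(A)>k|A|$ for large $N$, which gives a solution with
$x\neq y$.\qed

\medskip
Let us record the bound that the argument gives. Apart from being large
in terms of $\psi$ and $W$, the number $N$ only has to satisfy
$(w!)^w\leq\log N$. Since $(w!)^w\leq\exp(w^3)$, we may take
$\delta=(\log\log N)^{-\kappa/7}$, both for integers and for primes.
This improves the density $O(1/\log\log\log N)$ stated for integers in
\cite{LiPan}, and has the same shape as the bound in \cite{Wang}. It is
far weaker than the bound in \cite{DoyleRice}.

\appendix
\section{The Estimates of Hua and Vinogradov}

Here we prove Lemmas \ref{hua} and \ref{vinogradov}. The methods are
classical: Weyl differencing, a lemma of Vinogradov, and Vaughan's
identity (see \cite{Vaughan}). We put the estimates in inverse form, as
Green and Tao do in \cite{GreenTao}.

Throughout, $0<\eta\leq1/2$, so that constant factors can be absorbed in
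$\eta^{-O(1)}$. We write $\E$ for an average, and
$$
\cR(K,H)=\{\theta\in\R:\,\|q\theta\|\leq K/H\text{ for some integer }1\leq q\leq K\}.
$$

\begin{Lem}
\label{recurrent}
Let $H\geq2/\eta$ and $0<\epsilon\leq\eta/8$. If
$\|\theta h+\gamma\|\leq\epsilon$ for at least $\eta H$ integers
$h\in[1,H]$, then $\|q\theta\|\leq32\epsilon/(\eta^2H)$ for some
positive integer $q\leq2/\eta$.
\end{Lem}
\begin{proof}
Two of these integers differ by some positive $q\leq2/\eta$, and then
$\beta=\|q\theta\|\leq2\epsilon$. We may assume that $\beta>0$. As $h$
runs through a residue class modulo $q$ in $[1,H]$, the point
$\theta h+\gamma$ moves round $\T$ in steps of length $\beta$, through a
total distance of at most $\beta H/q$. It visits the arc
$[-\epsilon,\epsilon]$ at most $\beta H/q+2$ times, and each visit
accounts for at most $2\epsilon/\beta+1\leq4\epsilon/\beta$ values of
$h$. Summing over the classes gives
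$\eta H\leq4\epsilon H+8q\epsilon/\beta$. Hence
$\beta\leq16q\epsilon/(\eta H)$.
\end{proof}

\begin{Lem}
\label{multilinear}
For each $s\geq1$ there is a constant $C_s$ with the following property.
Let $H_1,\ldots,H_s\geq\eta^{-C_s}$ be integers, and let $h_i$ range
over $\{1,\ldots,H_i\}$. Let $F_1,\ldots,F_s$ be functions of
$(h_1,\ldots,h_s)$ such that $|F_i|\leq1$ and $F_i$ does not depend on
$h_i$. If
$$
\big|\E_{h_1,\ldots,h_s}e(\theta h_1\cdots h_s)F_1\cdots F_s\big|\geq\eta,
$$
then $\theta\in\cR(\eta^{-C_s},H_1\cdots H_s)$.
\end{Lem}
\begin{proof}
For $s=1$, summing the geometric series gives
$\|\theta\|\leq1/(2\eta H_1)$. Let $s>1$, and write
${\bf h}=(h_1,\ldots,h_{s-1})$. The Cauchy--Schwarz inequality in
${\bf h}$ removes $F_s$ and gives
$$
\E_{h_s,h_s'}\Big|\E_{\bf h}\,e\big(\theta(h_s-h_s')h_1\cdots h_{s-1}\big)
\prod_{i<s}F_i({\bf h},h_s)\overline{F_i({\bf h},h_s')}\Big|\geq\eta^2\geq2\eta^3.
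$$
So we can fix $h_s'$ in such a way that the inner average has modulus at
least $\eta^3$ for at least $\eta^3H_s$ values of $h_s$. Put
$K=\eta^{-3C_{s-1}}$ and $\epsilon=K/(H_1\cdots H_{s-1})$. By induction,
for each of these values there is $q\leq K$ with
$\|q\theta(h_s-h_s')\|\leq\epsilon$. A single $q$ serves for at least
$\eta^3H_s/K$ of them. Apply Lemma \ref{recurrent} to $q\theta$, with
$\eta^3/K$ in place of $\eta$; this is allowed if every
$H_i\geq8K^2\eta^{-3}$. We obtain $q'\leq2K\eta^{-3}$ with
$\|q'q\theta\|\leq32K^3\eta^{-6}/(H_1\cdots H_s)$. Thus we may take
$C_1=1$ and $C_s=9C_{s-1}+11$.
\end{proof}

\begin{Lem}
\label{weyl}
There is $C=C(k)$ such that the following hold for all real polynomials
$g(x)=\theta x^k+\cdots$ of degree at most $k$, and all
$U,V\geq\eta^{-C}$.
\begin{enumerate}
\item[(i)] If $J\subseteq[1,V]$ is an interval and
$|\sum_{v\in J}e(g(v))|\geq\eta V$, then $\theta\in\cR(\eta^{-C},V^k)$.
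\item[(ii)] If $|\xi(u)|\leq1$ and $|\zeta(v)|\leq1$ for all $u,v$, and
$$
\bigg|\sum_{U<u\leq2U}\ \sum_{1\leq v\leq UV/u}\xi(u)\zeta(v)e(g(uv))\bigg|\geq\eta UV,
$$
then $\theta\in\cR(\eta^{-C},(UV)^k)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) In the summand replace $v$ by $v+h_1+\cdots+h_k$, where
$1\leq h_i\leq\eta V/(4k)$. This changes the sum by at most $\eta V/2$.
Averaging over the $h_i$, we find $v$ such that
$$
\big|\E_{h_1,\ldots,h_k}e(g(v+h_1+\cdots+h_k))\big|\geq\eta/2.
$$
The only monomial of the phase which involves every $h_i$ is
$k!\,\theta h_1\cdots h_k$. The other monomials can be absorbed in the
functions $F_i$ of Lemma \ref{multilinear}. Hence
$k!\,\theta\in\cR(\eta^{-O(1)},V^k)$, which suffices.

(ii) In the summand replace $u$ and $v$ by
$$
u'=u+h_1+\cdots+h_k,\qquad v'=v+h_{k+1}+\cdots+h_{2k},
$$
where $1\leq h_i\leq\eta U/(16k)$ for $i\leq k$, and
$1\leq h_i\leq\eta V/(16k)$ for $i>k$. The region of summation involves
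at most $2U$ values of $u$ and at most $V$ values of $v$, and its rows
and columns are intervals. So the sum changes by at most
$2V(u'-u)+4U(v'-v)\leq\eta UV/2$. Hence for some $u,v$,
$$
\big|\E_{h_1,\ldots,h_{2k}}\xi(u')\zeta(v')e(g(u'v'))\big|\geq\eta/4.
$$
Here $\xi(u')$ does not depend on $h_{2k}$, and $\zeta(v')$ does not
depend on $h_1$. The only monomial of $g(u'v')$ which involves every
$h_i$ is $(k!)^2\theta h_1\cdots h_{2k}$. Lemma \ref{multilinear} now
gives $(k!)^2\theta\in\cR(\eta^{-O(1)},(UV)^k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hua}]
Write $g(x)=\theta_1x+\cdots+\theta_kx^k$, and suppose that the mean of
$e(g(x))$ has modulus $2\eta>0$. We show, for $j=k,k-1,\ldots,0$, that
the $\theta_i$ with $i>j$ have a common denominator
$d\leq\eta^{-O(1)}$. The case $j=0$ gives $n\leq\eta^{-O(1)}$, which is
the lemma.

For $j=k$ take $d=1$. Suppose that $d$ has been found for some $j\geq1$.
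The terms of $g$ of degree above $j$ are constant modulo $1$ on each
residue class modulo $d$. So for some $r$, the periodic function
$v\mapsto e\big(\sum_{i\leq j}\theta_i(r+dv)^i\big)$ has mean of modulus
at least $2\eta$. Apply Lemma \ref{weyl}(i) in degree $j$, with
$J=[1,V]$ and $V$ very large. It gives $q\leq\eta^{-O(1)}$ with
$\|qd^j\theta_j\|<1/n$, that is, $qd^j\theta_j\in\Z$. Then $qd^j$ is a
common denominator of $\theta_j,\ldots,\theta_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vinogradov}]
Put $\ell=\log X$ and $D=\ell^{7C}$, with $C$ as in Lemma \ref{weyl}.
Let $\Lambda$ be von Mangoldt's function, and set
\begin{equation}
\label{rho}
\rho(v)=\sum_{d\mid v,\ d>D}\Lambda(d)=\log v-\sum_{d\mid v,\ d\leq D}\Lambda(d).
\end{equation}
Then $0\leq\rho(v)\leq\log v$, and $\rho(v)=0$ for $v\leq D$. By
M\"obius inversion,
$$
\sum_{D<n\leq X}\Lambda(n)e(g(n))=\sum_{uv\leq X}\mu(u)\rho(v)e(g(uv)).
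$$
The primes up to $D$ and the higher prime powers contribute
$O(X^{1/2}\ell^2)$. So by hypothesis this sum has modulus at least
$X\ell^{-4}/2$.

The non-zero terms with $u>D$ fall into at most $2\ell$ ranges
$U<u\leq2U$, with $D\leq U\leq X/D$. Suppose that one range contributes
at least $X\ell^{-6}$ in modulus. Then Lemma \ref{weyl}(ii), with
$\eta=\ell^{-7}$, $V=X/U$, $\xi=\mu$ and $\zeta=\1_{[1,X]}\rho/\ell$,
gives $\theta\in\cR(D,X^k)$, as required.

Otherwise the terms with $u\leq D$ contribute at least $X\ell^{-5}$ in
modulus. By the second formula in \eqref{rho}, their sum is
$$
\sum_{u\leq D}\mu(u)\bigg(\int_1^X\sum_{t<v\leq X/u}e(g(uv))\,\frac{dt}{t}
-\sum_{d\leq D}\Lambda(d)\sum_{v\leq X/(ud)}e(g(udv))\bigg).
$$
The sums over $v$ appear here with total weight at most $2D^2\ell$.
Hence there are a positive integer $h\leq D^2$ and an interval
$J\subseteq[1,X]$ with
$$
\bigg|\sum_{v\in J}e(g(hv))\bigg|\geq\frac{X}{2D^2\ell^6}.
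$$
Lemma \ref{weyl}(i), with $V=X$, gives
$h^k\theta\in\cR(\ell^{O(1)},X^k)$. Since $h\leq\ell^{O(1)}$, we
conclude that $\theta\in\cR(\ell^{O(1)},X^k)$.
\end{proof}

\end{document}
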